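# A SHORT PROOF THAT ROBUST RECONSTRUCTION ON TREES IS DETERMINED BY THE SECOND EIGENVALUE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Run an ergodic Markov chain with transition matrix $M$ down the $B$-ary tree, and observe each state at level $n$ through independent noise. Janson and Mossel proved that if $B|\lambda_2(M)|^2<1$ and the noise is strong enough, then the observations carry a vanishing amount of information about the root as $n\to\infty$.

We give a short, elementary proof. It tracks the ordinary Hellinger distance and crosses many levels of the tree at once with a single second moment computation. All types of noise are treated together, and the argument extends to general trees. It needs neither positive entries of $M$ for erasure noise, nor a nondegenerate resampling distribution, nor bounded degrees.

*AMS subject classifications.* Primary 60K35; secondary 60J80, 82B26.

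*Key words and phrases.* Robust reconstruction, Kesten–Stigum bound, Hellinger distance, branching number.

## 1. Introduction

The purpose of this paper is to simplify the proof of the theorem of Janson and Mossel [9] that robust reconstruction fails on the $B$-ary tree when $B|\lambda_2(M)|^2<1$. The complete proof is in Section 2. Section 3 uses the same lemma to treat general trees. For background on reconstruction, see [4, 15].

### 1.1. Definitions and main results

Let $T$ be an infinite, locally finite tree with root $\rho$. Write $|x|$ for the distance from $\rho$ to $x$, $L_n$ for the set of vertices with $|x|=n$, and $T(y)$ for the subtree formed by $y$ and its descendants. In the *$B$-ary tree* all vertices have $B$ children.

Let $M$ be an ergodic (irreducible and aperiodic) stochastic matrix on $\mathcal A=\{1,\dots,q\}$, $q\ge2$. Its stationary distribution $\pi$ has positive entries. We write $|\lambda_2(M)|$ for the largest modulus of an eigenvalue of $M$ other than the simple eigenvalue $1$. The Markov chain $\sigma$ on $T$ is generated from $\sigma(\rho)$ by giving each child of a vertex in state $a$, independently, the state $b$ with probability $M_{a,b}$.

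A *channel* is a vector $P=(P_1,\dots,P_q)$ of probability distributions on a common finite set. We identify it with the stochastic matrix that has these rows, and put

$$
\Delta(P)=\max_{i,j}D_V(P_i,P_j),\qquad D_V(P_i,P_j)=\tfrac12\sum_\tau|P_i(\tau)-P_j(\tau)|.
$$

Noise is described by a channel $N$. Given $\sigma$, the observations at different vertices are independent, and the one at $x$ has law $N_{\sigma(x)}$. Let $\mu[N]^n_i$ be the joint law of the observations on $L_n$ when $\sigma(\rho)=i$. These laws form a channel $\mu[N]^n$, and $\mu[N]^0=N$. Three kinds of noise are considered in [9]:

- *Extra steps:* $N=M^k$.
- *Resampling:* with probability $\varepsilon$ the state is replaced by an independent sample from a distribution $\nu$ on $\mathcal A$.
- *Erasure:* with probability $\epsilon$ the state is replaced by a new symbol $q+1$.

We denote the resulting laws by $\mu^n_i[k]$, $\mu^n_i[\nu,\varepsilon]$ and $\mu^n_i[\epsilon]$.

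**Definition 1.1.** Reconstruction is *solvable through $N$* if $\liminf_n D_V(\mu[N]^n_i,\mu[N]^n_j)>0$ for some $i,j$. It is *robust-solvable*, *$\nu$-robust-solvable* or *erasure-robust-solvable* if it is solvable through, respectively, $k$ extra steps for every $k$, resampling from $\nu$ for every $\varepsilon<1$, or erasure for every $\epsilon<1$.

**Theorem 1.2.** *Let $T$ be the $B$-ary tree, and let $M$ be ergodic with $B|\lambda_2(M)|^2<1$. There is a $\gamma=\gamma(M,B)>0$ such that every channel $N$ with $\Delta(N)\le\gamma$ satisfies*

$$
\lim_{n\to\infty}\Delta(\mu[N]^n)=0.
$$

*In particular, there are $k^*<\infty$ and $\varepsilon^*<1$ such that the following hold for all $i,j$ as $n\to\infty$.*

(i) *$D_V(\mu_i^n[k],\mu_j^n[k])\to0$ for all $k>k^*$. Thus reconstruction is not robust-solvable.*

(ii) *$D_V(\mu_i^n[\nu,\varepsilon],\mu_j^n[\nu,\varepsilon])\to0$ for all $\nu$ and all $\varepsilon>\varepsilon^*$. Thus reconstruction is not $\nu$-robust-solvable.*

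(iii) *$D_V(\mu_i^n[\epsilon],\mu_j^n[\epsilon])\to0$ for all $\epsilon>\varepsilon^*$. Thus reconstruction is not erasure-robust-solvable.*

Parts (i)–(iii) contain Theorem 1.2 of [9]. There, (ii) assumes that $\nu$ has full support and (iii) assumes that all entries of $M$ are positive. Removing the second assumption is posed as a problem in [9, Remark 2.10].

When $B|\lambda_2(M)|^2>1$, reconstruction is solvable in all three robust senses. This is the classical direction, which comes from the work of Kesten and Stigum [10] (see [15] and [9, Proposition 1.3]). We neither use nor reprove it.

### 1.2. Discussion

Without noise, $B|\lambda_2(M)|^2=1$ is the threshold for the binary symmetric chain [1, 4], but other chains allow reconstruction below this bound [14, 17]. A proof of Theorem 1.2 must therefore exploit the fact that the observations start out nearly uninformative.

Janson and Mossel do this one level at a time. Since $B|\lambda_2(M)|^2$ may be arbitrarily close to $1$, they can lose only a factor $1+o(1)$ per level. They construct a weighted $\chi^2$-type *discrepancy* from a Euclidean norm adapted to the Jordan form of $M$. They then show that $M$ contracts it at nearly the sharp rate, that it is almost subadditive under products, and that it is small for each kind of noise. The discrepancy is infinite when the distributions have different supports, which accounts for the positivity assumptions in [9].

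Later analyses near the uninformative point also work level by level, for particular families of models. Examples are the moment recursions in [2, 17], the $\chi^2$ recursion for block models in [3], the local subadditivity of $\chi^2$-information for symmetric channels in [8], and the estimates for binary hypertrees in [6]. The entropy methods of [5, 7] apply to general chains, but their contraction coefficients need not equal $|\lambda_2(M)|^2$.

Our observation is that no sharp inequality is needed. Over $r$ levels, the first order gain is $(B|\lambda_2(M)|^2)^{r+o(r)}$. For large $r$ this absorbs any fixed constant, so we can pass between the Hellinger and $\chi^2$ distances by crude bounds. In particular, we can compare the observations with a *product* measure, for which the $\chi^2$ distance has an exact formula. The discrepancy, the adapted norm, the contraction and subadditivity lemmas, and the separate estimates for the three noises all become unnecessary.

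The ingredients are borrowed. The plan of iterating a local $\chi^2$-type estimate is that of [9]. The comparisons between distances are classical; see Le Cam [11]. Computing the $\chi^2$ distance of a mixture with two independent copies is standard in hypothesis testing and is often called the Ingster–Suslina method. Blocks of many levels are familiar from the study of Glauber dynamics on trees [13]. The cutset argument of Section 3 adapts that of Pemantle and Steif [16], which is also used in [9]. What appears to be new is their combination in Lemma 2.2.

The proof requires strict inequality and says nothing about the critical case $B|\lambda_2(M)|^2=1$.

## 2. Proof

For a channel $P$, let

$$
h(P)=\max_{i,j}\sum_\tau\Big(\sqrt{P_i(\tau)}-\sqrt{P_j(\tau)}\Big)^2
$$

be its squared Hellinger diameter. The factorization $u-u'=(\sqrt u-\sqrt{u'})(\sqrt u+\sqrt{u'})$, with Cauchy–Schwarz for the first inequality, gives the usual bounds

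$$
\Delta(P)^2\le h(P)\le2\Delta(P).\tag{1}
$$

Put

$$
c=\frac4{\min_a\pi_a},\qquad \eta_r=\max_i\sum_a\big|(M^r)_{i,a}-\pi_a\big|.
$$

Let $\Pi$ be the matrix with all rows equal to $\pi$. For $r\ge1$, the number $\eta_r$ is the $\ell^\infty$ operator norm of $M^r-\Pi=(M-\Pi)^r$. The eigenvalues of $M-\Pi$ are those of $M$, with $1$ replaced by $0$. Hence the spectral radius formula gives

$$
\lim_{r\to\infty}\eta_r^{1/r}=|\lambda_2(M)|<1.\tag{2}
$$

**Lemma 2.1.** *Let $P$ be a channel and $Q=\sum_b\pi_bP_b$. For every $a$,*

$$
\sum_{\tau:\,Q(\tau)>0}\frac{(P_a(\tau)-Q(\tau))^2}{Q(\tau)}\le c\,h(P).
$$

*Proof.* Since $P_b\le Q/\pi_b$, we have $(\sqrt{P_a}+\sqrt{P_b})^2\le cQ$ pointwise. By convexity,

$$
(P_a-Q)^2\le\sum_b\pi_b(P_a-P_b)^2\le cQ\sum_b\pi_b\big(\sqrt{P_a}-\sqrt{P_b}\big)^2 .
$$

Divide by $Q$ and sum. $\square$

**Lemma 2.2.** *Let $g\ge1$ satisfy $g|\lambda_2(M)|^2<1$. There are an integer $r\ge1$ and a $\delta>0$, depending only on $M$ and $g$, with the following property. Let $W$ be a finite set of vertices lying $r$ generations below a vertex $y$. Given channels $P^w$, $w\in W$, define a channel $P$ by*

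$$
P_i=\mathbb E\bigotimes_{w\in W}P^w_{\sigma(w)},\tag{3}
$$

*where $\sigma$ is the chain on $T(y)$ started from $\sigma(y)=i$. If*

$$
t:=g^{-r}\sum_{w\in W}h(P^w)\le\delta,
$$

*then $h(P)\le t$.*

*Proof.* By (2), we can choose $r$ with $8cg^r\eta_r^2\le1$. Let $\delta=1/(8c^2g^{2r})$. Write $s_w=c\,h(P^w)$ and $s=\sum_ws_w$. Then $s=cg^rt\le1$.

Let $Q^w=\sum_a\pi_aP^w_a$. Discard the points where $Q^w$ vanishes, since every $P^w_a$ vanishes there too. Regard $f^w_a=P^w_a/Q^w-1$ as an element of $L^2(Q^w)$. It has mean zero, and

$$
\sum_a\pi_af^w_a=0,\qquad\|f^w_a\|^2\le s_w,\tag{4}
$$

the inequality being Lemma 2.1.

Fix $i$ and let $Q=\bigotimes_wQ^w$. Let $\sigma,\sigma'$ be independent copies of the chain on $T(y)$, both started from $i$. Squaring (3) and summing over each coordinate separately, we get

$$
\sum_\tau\frac{(P_i(\tau)-Q(\tau))^2}{Q(\tau)}
=\sum_\tau\frac{P_i(\tau)^2}{Q(\tau)}-1
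=\mathbb E\prod_{w\in W}\Big(1+\big\langle f^w_{\sigma(w)},f^w_{\sigma'(w)}\big\rangle\Big)-1.\tag{5}
$$

Expand the product. The states $\sigma(w)$ and $\sigma'(w)$ are independent, and each is distributed as the $i$th row of $M^r$. So by (4), the linear term belonging to $w$ is

$$
\mathbb E\big\langle f^w_{\sigma(w)},f^w_{\sigma'(w)}\big\rangle
=\Big\|\sum_a\big((M^r)_{i,a}-\pi_a\big)f^w_a\Big\|^2\le\eta_r^2s_w .
$$

Also by (4), the inner product belonging to $w$ has absolute value at most $s_w$. The terms with two or more factors therefore contribute at most $\sum_{m\ge2}s^m/m!\le s^2$. Thus (5) is at most $\eta_r^2s+s^2$.

Since $(\sqrt{P_i}-\sqrt Q)^2\le(P_i-Q)^2/Q$, every $\sqrt{P_i}$ lies within Euclidean distance $(\eta_r^2s+s^2)^{1/2}$ of $\sqrt Q$. By the triangle inequality,

$$
h(P)\le4(\eta_r^2s+s^2)=4cg^r\eta_r^2\,t+4c^2g^{2r}t^2\le\frac t2+\frac t2=t.\qquad\square
$$

**Proof of Theorem 1.2.** Choose $g>B$ with $g|\lambda_2(M)|^2<1$. Take $r$ and $\delta$ from Lemma 2.2, and let $\gamma=\delta/2$. Suppose that $\Delta(N)\le\gamma$, and abbreviate $\mu^n=\mu[N]^n$. Conditioning on the states at level $\ell$ gives

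$$
\mu^{n+\ell}_i=\mathbb E\bigotimes_{w\in L_\ell}\mu^n_{\sigma(w)},\tag{6}
$$

where the chain starts from $\sigma(\rho)=i$.

By (1), $h(\mu^0)=h(N)\le\delta$. Whenever $h(\mu^n)\le\delta$, Lemma 2.2 applies to (6) with $\ell=r$ and gives $h(\mu^{n+r})\le(B/g)^rh(\mu^n)$. By induction,

$$
h(\mu^{mr})\le\delta\,(B/g)^{mr}\qquad(m\ge0).
$$

For the levels in between, recall that total variation distance is convex, and subadditive over products. So (6) and (1) give, for $0\le\ell<r$,

$$
\Delta(\mu^{mr+\ell})\le B^\ell\Delta(\mu^{mr})\le B^r\sqrt\delta\,(B/g)^{mr/2}.
$$

Hence $\Delta(\mu^n)\to0$.

Finally, $\Delta(M^k)\le\eta_k$, which tends to $0$ by (2). For resampling $\Delta(N)=1-\varepsilon$, and for erasure $\Delta(N)=1-\epsilon$. This proves (i)–(iii), with $\varepsilon^*=1-\gamma$. $\square$

## 3. General trees

Lemma 2.2 places no restriction on the size or position of $W$ within its generation, so it also applies to irregular trees. The role of $B$ is then played by the branching number of Lyons [12].

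A *cutset* is a finite set of vertices that meets every infinite self-avoiding path from $\rho$. As in [9], an *antichain* is a cutset that is minimal under inclusion.

**Definition 3.1.** The *branching number* of $T$ is

$$
\operatorname{br}(T)=\inf\Big\{\lambda>0:\ \inf_{S\text{ cutset}}\sum_{x\in S}\lambda^{-|x|}=0\Big\}.
$$

Cutsets are nonempty, so $\operatorname{br}(T)\ge1$. For an antichain $S$, let $\mu[N]^S_i$ be the law of the observations on $S$ when $\sigma(\rho)=i$. On a general tree, solvability through $N$ means that $\inf_SD_V(\mu[N]^S_i,\mu[N]^S_j)>0$ for some $i,j$, with the infimum taken over antichains. The three robust notions are then defined as before.

**Theorem 3.2.** *Let $T$ be an infinite, locally finite rooted tree, and let $M$ be ergodic with $\operatorname{br}(T)|\lambda_2(M)|^2<1$. There is a $\gamma>0$, depending only on $M$ and $\operatorname{br}(T)$, such that every channel $N$ with $\Delta(N)\le\gamma$ satisfies*

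$$
\inf_{S\text{ antichain}}\Delta(\mu[N]^S)=0.
$$

*In particular, reconstruction is not robust-solvable, not $\nu$-robust-solvable for any $\nu$, and not erasure-robust-solvable.*

This contains Theorem 3.3 of [9], which is proved there for trees of bounded degree under the positivity assumptions mentioned above. We need a version of [16, Lemma 3.3] in which only every $r$th level is used.

**Lemma 3.3.** *Let $g>\operatorname{br}(T)$, let $r\ge1$ be an integer, and let $\beta>0$. There is an antichain $S$, contained in the levels divisible by $r$, such that*

$$
m(y):=\sum_{x\in S\cap T(y)}g^{|y|-|x|}
$$

*satisfies $m(\rho)\le\beta$, and $m(y)\le1$ whenever $r$ divides $|y|$.*

*Proof.* Give each vertex $x$ the weight $g^{-|x|}$, and choose a cutset $S_0$ of total weight at most $\beta g^{-r}$. Let $U$ be the finite set of vertices that have depth divisible by $r$ and lie on a path from $\rho$ to $S_0$. Moving each vertex of $S_0$ fewer than $r$ steps towards the root produces a cutset contained in $U$, of weight at most $\beta$.

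Let $S$ be a cutset of least weight among those contained in $U$. Then $S$ is an antichain and $m(\rho)\le\beta$. Suppose that $r$ divides $|y|$. If $S$ misses $T(y)$, then $m(y)=0$. Otherwise $y\in U$, and $(S\setminus T(y))\cup\{y\}$ is another cutset contained in $U$. It cannot be lighter than $S$, so $m(y)\le1$. $\square$

**Proof of Theorem 3.2.** Choose $g>\operatorname{br}(T)$ with $g|\lambda_2(M)|^2<1$. Take $r$ and $\delta$ from Lemma 2.2, and suppose that $\Delta(N)\le\gamma:=\delta/2$. Given $\beta>0$, take $S$ from Lemma 3.3.

Let $Y$ be the finite set of vertices $y$ such that $r$ divides $|y|$ and $S$ meets $T(y)$. For $y\in Y$, let $P^y_i$ be the law of the observations on $S\cap T(y)$ when the chain on $T(y)$ starts from $i$. We show, by induction towards the root, that

$$
h(P^y)\le\delta\,m(y)\qquad(y\in Y).\tag{7}
$$

If $y\in S$, then $S\cap T(y)=\{y\}$ because $S$ is minimal. So $P^y=N$ and $m(y)=1$, and (7) follows from (1).

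If $y\notin S$, let $W$ consist of the vertices of $Y$ that are $r$ generations below $y$. The sets $S\cap T(w)$, $w\in W$, partition $S\cap T(y)$. By the Markov property, $P^y$ is obtained from the channels $P^w$ as in (3). The induction hypothesis gives

$$
g^{-r}\sum_{w\in W}h(P^w)\le\delta g^{-r}\sum_{w\in W}m(w)=\delta\,m(y)\le\delta,
$$

and Lemma 2.2 yields (7).

At the root, (7) and (1) give $\Delta(\mu[N]^S)\le\sqrt{\delta\beta}$, and $\beta$ was arbitrary. The three kinds of noise are handled by the last paragraph of the proof of Theorem 1.2. $\square$
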